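\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\T{\mathcal T}
\def\vv{\mathbf v}
\def\cc{\mathbf c}
\def\zz{\mathbf z}
\def\eps{\varepsilon}

\begin{document}

\title{On threshold sequences with constant gap letters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A threshold sequence over $d\ge5$ letters is a sequence with the least possible critical exponent, namely $d/(d-1)$.
We give an elementary construction of threshold sequences in which almost half of the letters occur with a constant gap.
It shows that for $d\ge35$ the possible frequencies of a letter fill the interval $[\frac1{d+1},\frac1{d-1}]$.
Together with a result of Rao, this proves Ochem's stronger version of Dejean's conjecture for all $d\ge9$.
Our sequences are pure, and for $d\ge28$ they prove the conjectures of Badkobeh, Crochemore and Rao and of Tunev and Shur, which thereby hold for all $d\ge11$.
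For large $d$ we show moreover that all but $O(\log^2d)$ letters of a threshold sequence can be balanced, and we determine the set of frequency vectors of threshold sequences up to a vanishing relative error.
No proof uses a computer.
\end{abstract}

\section{Introduction}

Dejean~\cite{Dej} conjectured that the least critical exponent of a sequence over $d\ge5$ letters is $\frac d{d-1}$.
Carpi~\cite{Car} proved this for $d\ge33$, and the last cases were settled by Currie and Rampersad~\cite{CR} and by Rao~\cite{Rao}.
Sequences with this exponent are called threshold sequences.
In this paper we ask how regularly their letters can be distributed, and with which frequencies.

They cannot all be balanced.
Hubert~\cite{Hu} described recurrent aperiodic balanced sequences as colourings of Sturmian sequences by constant gap sequences.
Their least critical exponent is $\frac{d-2}{d-3}$ for $5\le d\le10$, by work of Rampersad, Shallit and Vandomme~\cite{RSV} and Baranwal and Shallit~\cite{BS}, completed by Dolce, Dvo\v r\'akov\'a and Pelantov\'a~\cite{DDP}.
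It is at least $\frac{d-1}{d-2}$ for $d\ge11$~\cite{DOPS}.
We show that constant gap letters, the building blocks of balanced sequences, are nevertheless a convenient tool at Dejean's threshold itself.
They lead to a single construction that proves three stronger versions of Dejean's conjecture on all large alphabets.

The first version concerns frequencies.
The frequency of a letter in a threshold sequence lies between $\frac1{d+1}$ and $\frac1{d-1}$.
Ochem~\cite{Och} conjectured that the lower bound is attained for every $d\ge5$ and the upper bound for every $d\ge6$.
Chalopin and Ochem~\cite{CO} obtained the frequency $\frac16$ for $d=5$ and $\frac15$ for $d=6$.
Rao~\cite{Rao} proved the conjecture for $9\le d\le38$ by computer.
We prove that for $d\ge35$ both bounds and all values between them are attained (Theorem~\ref{thm:freq}).
So the conjecture holds for every $d\ge9$.

The other two versions concern \emph{pure} threshold words, in which the exponent $\frac d{d-1}$ is reached only by repeating a single letter.
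Badkobeh, Crochemore and Rao~\cite[Conjecture 5.4]{BCR} conjectured that pure sequences exist for all $d\ge5$.
Tunev and Shur~\cite[Conjecture 1]{TS} conjectured that the number of pure words even grows exponentially, and proved it for odd $d$ from $7$ to $101$.
Gruznov~\cite{Gru} recently added the even $d$ from $12$ to $26$.
Without purity, exponential growth for $d\ge27$ is due to Currie, Mol and Rampersad~\cite{CMR}.
We prove both conjectures for all $d\ge28$ (Theorem~\ref{thm:pure}).
So they hold for every $d\ge11$.

Over large alphabets we go further in two directions.
We find threshold sequences in which all but $O(\log^2d)$ letters are balanced (Theorem~\ref{thm:balanced}).
We also prescribe the frequencies of all letters at once.
It is necessary that $|f_a-\frac1d|\le(1+o(1))/d^2$ for each letter $a$, and we show that $|f_a-\frac1d|\le(1-o(1))/d^2$ is sufficient (Theorem~\ref{thm:vectors}).

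The construction starts from Pansiot's encoding~\cite{Pan}, seen as a motion of letters on a cylinder as in Shur and Gorbunova~\cite{SG}.
The separate treatment of short and long repetitions goes back to Moulin Ollagnier~\cite{MO}.
Carpi~\cite{Car} already used an almost alternating code driven by an auxiliary aperiodic sequence.
From the study of colourings in~\cite{DDP} we take the idea that periodically placed letters force a divisibility condition on the period of a repetition.
Here a chain of such conditions makes the period so divisible that the Thue--Morse sequence excludes what remains.
The argument occupies Sections~\ref{sec:codes} and~\ref{sec:exponent}, and it does not use Dejean's theorem.

\section{Preliminaries}

Throughout, the alphabet has $d\ge5$ letters and sequences are denoted by bold letters.
We construct sequences indexed by $\Z$, and obtain ordinary sequences by keeping the indices in $\N$.

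A \emph{repetition} in $\vv$ is a triple $(x,t,\ell)$ with $t,\ell\ge1$ such that $v_y=v_{y+t}$ for all $y$ in the \emph{window} $[x,x+\ell)$.
The \emph{critical exponent} of $\vv$ is the supremum of $1+\ell/t$ over all repetitions.
Thus $\vv$ is a \emph{threshold sequence} if $t\ge(d-1)\ell$ for every repetition.
It is \emph{pure} if, in addition, equality occurs only for $\ell=1$.
The same terms apply to finite words.
We call a repetition \emph{bad} if
$$\ell\ge2\quad\text{and}\quad t\le(d-1)\ell .$$

A \emph{gap} of a letter is the distance between two of its consecutive occurrences.
A sequence is a pure threshold sequence exactly when all gaps are at least $d-1$ and no repetition is bad.
The \emph{frequency} of a letter $a$ is $\lim_n|v_0\cdots v_{n-1}|_a/n$, if the limit exists.
A letter is \emph{balanced} if its numbers of occurrences in two factors of equal length differ by at most $1$.
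This is the case when its occurrences are the numbers $\lfloor j\alpha+\beta\rfloor$, $j\in\Z$, with $\alpha\ge1$, and in particular when its gap is constant.

The next two lemmata are well known.

\begin{lemma}\label{lem:gaps}
In a threshold sequence, every occurrence of a letter is followed by the next one at distance $d-1$, $d$ or $d+1$.
\end{lemma}
\begin{proof}
Any $d-1$ consecutive letters are distinct.
If $v_x\ne v_{x+d-1}$, then $v_x,\dots,v_{x+d-1}$ are all $d$ letters, so $v_{x+d}\in\{v_x,v_{x+1}\}$.
If $v_{x+d}=v_{x+1}$, then $v_{x+d+1}\in\{v_x,v_{x+2}\}$.
The value $v_{x+2}$ would give the repetition $(x+1,d-1,2)$. \qed
\end{proof}

The Thue--Morse sequence is given by $z_0=0$, $z_{2j}=z_j$ and $z_{2j+1}=1-z_j$.

\begin{lemma}\label{lem:TM}
Let $h$ be odd and $k\ge1$.
Then $z_j=z_{j+hk}$ holds for at most $3k$ consecutive indices $j$.
\end{lemma}
\begin{proof}
Suppose first that a factor of length $4$ occurs at two indices of different parity.
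Each pair of neighbours in it starts at an even index in one of the two copies, so its letters alternate.
If the odd copy starts at $2j+1$, this gives $z_j=z_{j+1}=z_{j+2}$.
That is impossible, since $z_{2i}\neq z_{2i+1}$ for all $i$.

In general write $hk=2^\nu h'$ with $h'$ odd, so that $2^\nu\le k$.
We have $z_{2^\nu j+i}\equiv z_j+z_i\pmod 2$ for $0\le i<2^\nu$.
Among $3\cdot2^\nu+1$ consecutive indices, the quotient by $2^\nu$ takes four consecutive values.
This reduces the claim to the first case. \qed
\end{proof}

From now on $\zz=(z_j)_{j\in\Z}$ is a two-sided sequence all of whose factors occur in the Thue--Morse sequence.
Lemma~\ref{lem:TM} remains valid for it.

\section{Codes, gates and tracks}\label{sec:codes}

Fix a sign $\eps\in\{-1,+1\}$ and put $N=d+\eps$.
A \emph{code} is a sequence $\cc\in\{0,1\}^\Z$ containing neither $00$ nor $111$.
A position $x$ is \emph{active} if $c_x=1$ and \emph{idle} otherwise.
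For idle $x$ put $x^*=x$.
For active $x$ let $x^*$ be the nearest other active position, to the left if $\eps=-1$ and to the right if $\eps=+1$.
The map
$$\psi(x)=x^*-N$$
is a bijection of $\Z$.
We \emph{decode} $\cc$ into a sequence $\vv$ by giving each orbit of $\psi$ its own letter.
For $\eps=-1$ this is Pansiot's encoding.

\begin{lemma}\label{lem:decode}
The sequence $\vv$ has exactly $d$ letters, and all its gaps belong to $\{d-1,d,d+1\}$.
Moreover, $c_x=0$ if and only if $v_x=v_{x-N}$.
\end{lemma}
\begin{proof}
We have $x-\psi(x)=N-\eps\delta$, where $\delta=0$ for idle $x$ and $\delta\in\{1,2\}$ for active $x$.
This gives the gaps.
As $N<2(d-1)$, it also gives the last claim.

Each orbit contains exactly one $x$ with $\psi(x)\le0<x$, that is, with $x>0$ and $x^*\le N$.
For $\eps=-1$ these positions are $1,\dots,N$ and the first active position after $N$.
For $\eps=+1$ they are $1,\dots,N$ without the last active one.
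In both cases there are $d$ of them. \qed
\end{proof}

The interval $[iN,(i+1)N)$ is \emph{row} $i$, and the residue of a position modulo $N$ is its \emph{cell}.
The passage from an occurrence $x$ of a letter to the next one is a \emph{step}.
If $x+N$ is idle, the step ends at $x+N$.
Otherwise it ends at the first active position beyond $x+N$ in the direction $-\eps$.
So a step has length $N-\eps\delta$, and we say that the letter \emph{advances} by $\delta\in\{0,1,2\}$ cells.

Letters at neighbouring positions advance by different amounts.
Indeed, two advances $0$ would give $00$ in the code, and two advances $1$ would give $111$.
Two advances $2$ are impossible because an advance $2$ jumps over an idle position.

\begin{definition}
A \emph{layout} is a division of the cells $0,\dots,N-1$ into intervals, called \emph{blocks}, of lengths $2$, $3$ and $5$.
Blocks of length $5$ are \emph{gates}.
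A code \emph{follows} the layout if, in every row, the blocks of length $2$ read $01$, those of length $3$ read $011$, and each gate reads
$$01011\ \ (\text{state }0)\qquad\text{or}\qquad 01101\ \ (\text{state }1).$$
A gate \emph{switches} in row $i$ if its states in rows $i-1$ and $i$ differ.
\end{definition}

Any choice of states gives a code.
The first cell of a block is always idle, and we call it \emph{fixed}.
It always contains the same letter, which therefore has the constant gap $N$.
The two neighbours of a fixed cell are always active.
The third and fourth cells of a gate are its \emph{middle} cells.
In each row exactly one of them is idle, and we say that the gate \emph{holds} the letter in that cell.

Let $W$ be the number of blocks of length $3$ or $5$.
Each row has $M$ active positions, where we put
$$M=\frac{N+W}2,\qquad T=M-\eps .$$
List the active positions in increasing order as $(\alpha_n)_{n\in\Z}$, so that those of row $i$ have the indices $iM,\dots,iM+M-1$.
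An active position in a given cell has the same rank within its row, whatever the states are.
Put $u_n=v_{\alpha_n}$.
The residue of $n$ modulo $T$ is the \emph{track} of $\alpha_n$.

Let $iM+e_g+\eps$ be the index of the active middle position of the gate $g$ in row $i$.
The number $e_g$ does not depend on $i$.
We say that in row $i$ the gate \emph{meets} the track
\begin{equation}\label{eq:meet}
iM+e_g\equiv i\eps+e_g\pmod T .
\end{equation}
Thus in any $T$ consecutive rows, called a \emph{lap}, each gate meets each track once.

\begin{lemma}\label{lem:swap}
If $n=iM+e_g$ and $g$ switches in row $i$, then $u_n$ is the letter held by $g$ in row $i-1$, and $g$ holds $u_{n-T}$ in row $i$.
For all other $n$ we have $u_n=u_{n-T}$.
A gate that does not switch keeps its letter.
\end{lemma}
\begin{proof}
By definition, $u_n$ is the letter at $\alpha_{n+\eps}-N$.
This position is $\alpha_{n+\eps-M}=\alpha_{n-T}$, unless $\alpha_{n+\eps}$ is the middle position of a gate that switches in its row $i$.
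In that case it is the idle middle position of row $i-1$, while the idle middle position of row $i$ is $\alpha_{n-T}+N$.
The last claim is clear. \qed
\end{proof}

We may therefore think of the fixed cells, the gates and the tracks as \emph{places}, each containing one letter.
There are $(N-M)+T=d$ places.
Every letter occurs again later, so at each moment the places contain $d$ different letters.
\emph{A switch exchanges the letter of the gate with the letter of the track that it meets, and nothing else changes the contents of the places.}
During a lap, a letter in a fixed cell or in a gate occurs $T$ times, and a letter on a track occurs $M$ times.

\begin{example}
Let $d=8$ and $\eps=-1$, and let the layout be a gate followed by $01$.
Then $N=7$, $M=4$ and $T=5$.
Here are four rows, with a switch in row $2$:
$$
\begin{array}{c|cccc}
\cc&\ {\tt0101101}\ &\ {\tt0101101}\ &\ {\tt0110101}\ &\ {\tt0110101}\\
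\vv&{\tt1832465}&{\tt1738264}&{\tt1578362}&{\tt1458763}
\end{array}
$$
The letters $\tt1$ and $\tt6$ are in fixed cells.
The active positions read ${\tt82457\,82457\,32457\,3}$.
The switch has exchanged the letter $\tt3$ of the gate with the letter $\tt8$ of track $0$.
\end{example}

\section{Critical exponent of the decoded sequences}\label{sec:exponent}

In this section $d\ge28$, the code $\cc$ follows a layout, and $\vv$ is its decoding.
The shortest repetitions are excluded whatever the gates do.

\begin{lemma}\label{lem:short}
The window of a bad repetition contains a fixed cell.
\end{lemma}
\begin{proof}
Let $(x,t,\ell)$ be a counterexample.
The translate of the window by $t$ has no fixed cell either.
So each of the two intervals lies inside a block, and $2\le\ell\le4$.

A letter of the window covers the distance $t$ in some number $q$ of steps, with total advance $\Delta\le2q$.
Since $q(d-1)\le t\le\ell(d-1)$, we have $q\le4$ and $\Delta\le8$.
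The equality $t=qN-\eps\Delta$ then shows that $q$ and $\Delta$ are the same for all $\ell$ letters.
Two neighbours make first steps of different lengths.
Hence $q\ne1$ and $t>q(d-1)$, which gives $2\le q<\ell$.
In particular $\ell\ge3$, and the window lies in a gate.

Number the four non-fixed cells of this gate by $1,2,3,4$ in the direction of advance.
In one step, the letter in cell $1$ goes to cell $2$ or $3$.
A letter in cell $2$ or $3$ stays there or goes to cell $4$.
The letter in cell $4$ leaves the gate, and it cannot come back because $\Delta\le8$.

If the translate lies in another block, all $\ell$ letters leave the gate.
At most one leaves in each step, so $q\ge\ell$, a contradiction.
Otherwise none leaves.
The window contains cell $1$ or cell $4$, so $\Delta\ge1$.
This forces the window to consist of the cells $1,2,3$, with $\Delta=1$.
But a letter cannot pass from cell $2$ to cell $3$. \qed
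\end{proof}

For longer repetitions we prescribe the behaviour of a few gates.

\begin{definition}\label{def:controller}
A \emph{controller} consists of gates $g_1,\dots,g_m$ called \emph{counters}, another gate called the \emph{clock}, disjoint sets of tracks $\T_0,\T_1,\dots,\T_m$, and three further \emph{marked} tracks.
The numbers $p_j=\#\T_j+1$, $1\le j\le m$, are odd, greater than $1$ and pairwise coprime.
We put $Q=p_1\cdots p_m$.
The code \emph{obeys} the controller if the following conditions hold.
\begin{enumerate}
\item[\rm(C1)] No gate switches on a track of $\T_0$. These tracks are called \emph{permanent}.
\item[\rm(C2)] For $1\le j\le m$, the counter $g_j$ switches exactly when it meets a track of $\T_j$, and no other gate switches on these tracks.
\item[\rm(C3)] Any $\lfloor\frac{N+1}4\rfloor$ cyclically consecutive tracks include one of $\T_0$ and one of $\T_1$.
\item[\rm(C4)] Let $\cdots<i_0<i_1<\cdots$ be the rows in which the clock meets a marked track. The state of the clock in row $i_j$ is $z_j$. Moreover, either

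{\rm(a)} $Q\ge N+4$ and the clock switches in no other rows, or

{\rm(b)} $Q\ge2N+4$.
\end{enumerate}
\end{definition}

All remaining gates may switch at will on the tracks outside $\T_0\cup\dots\cup\T_m$.

\begin{theorem}\label{thm:main}
Let $d\ge28$.
If a code follows a layout and obeys a controller, then its decoding is a pure threshold sequence over $d$ letters.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:decode}, it is enough to show that no repetition $(x,t,\ell)$ is bad.
Suppose that one is.

\smallskip
\emph{Fixed cells.}
By Lemma~\ref{lem:short}, the window contains a letter of constant gap $N$.
Hence $t=qN$ for an integer $q$, and $\ell\ge t/(d-1)\ge q$.

The window also contains a neighbour of a fixed cell.
The letter there advances in its first step, and it covers the distance $t$ in some number $q'$ of steps.
Its total advance is a positive multiple of $N$ and is at most $2q'$.
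Therefore $\ell\ge t/(d-1)\ge q'\ge N/2$.
As the code avoids $00$, the window contains at least $\lfloor\ell/2\rfloor\ge\lfloor\frac{N+1}4\rfloor$ active positions.
By (C3), one of them is on a permanent track and one is on a track of $\T_1$.

\smallskip
\emph{Permanent tracks.}
Let $\alpha_n$ be a position of the window on a permanent track.
Its letter occurs only on this track.
So $\alpha_n+qN$ is active, it equals $\alpha_{n+qM}$, and $T$ divides $qM$.
Since $M\equiv\eps\pmod T$, we get $q=sT$ for an integer $s$.

\smallskip
\emph{Counters.}
By (C2), the gate $g_j$ and the tracks of $\T_j$ always contain the same set of $p_j$ letters.
Suppose that the window contains a position $\alpha_n$ on a track of $\T_j$.

We first check that $\alpha_n+t$ is active.
Otherwise it is the idle middle position of a gate whose state has changed after $s$ laps.
This gate is not $g_j$, which switches an even number of times in each lap.
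No other gate can hold the letter $u_n$, so this is impossible.
Thus $u_n=u_{n+sTM}$.

While the index increases from $n$ to $n+TM$, the gate $g_j$ exchanges its letter once with each track of $\T_j$.
The product of these $p_j-1$ transpositions is a cycle of length $p_j$ on the places.
The same cycle acts in each subsequent lap.
Hence $p_j$ divides $s$.

This applies to $j=1$, so $\ell\ge q\ge3T$.
The window therefore has positions on every track, and the argument applies to every $j$.
We conclude that $q=kQT$ for some integer $k\ge1$.

\smallskip
\emph{The clock.}
By Lemma~\ref{lem:decode}, $c_y=c_{y+t}$ for $x+N\le y<x+\ell$.
The state of a gate is determined by its third cell.
So the clock has the same state in rows $i$ and $i+kQT$ for all $i$ in an interval $I$ with
$$\#I\ \ge\ \lfloor\ell/N\rfloor-1\ \ge\ \lfloor kQT/N\rfloor-1 .$$
There are at least two gates, so $T\ge N/2$.
Note also that $i_{j+3}=i_j+T$.

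In case (a) we get $\#I\ge kT+1$.
The state in row $i$ is $z_j$, where $j$ is the largest index with $i_j\le i$.
As $i$ runs through $I$, this index takes at least $3k+1$ consecutive values.
In case (b) we get $\#I\ge2kT$, so $I$ contains the rows $i_j$ for $6k$ consecutive indices $j$.
In both cases $z_j=z_{j+3Qk}$ for $3k+1$ consecutive $j$.
Since $3Q$ is odd, this contradicts Lemma~\ref{lem:TM}. \qed
\end{proof}

\section{Pure sequences and the frequency of a letter}\label{sec:conjectures}

We now find room for a controller and for one more gate.

\begin{proposition}\label{pro:exists}
Let either $\eps=-1$ and $d\ge28$, or $\eps=+1$ and $d\ge35$.
There is a layout with $\lfloor N/2\rfloor-6$ blocks and $T\le d$, together with a controller, a \emph{spare} gate and a \emph{spare} track, with the following property.
Every choice of switches of the spare gate on the spare track occurs in a code that obeys the controller.
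\end{proposition}
\begin{proof}
Take four gates, one block $011$ if $N$ is odd, and blocks $01$ in the remaining cells.
This gives $\lfloor N/2\rfloor-6$ blocks and $T=\lceil N/2\rceil+2-\eps$.
The gates are two counters, a clock of type (a) and the spare gate.
We use three permanent tracks, three marked tracks and one spare track.
So we need coprime odd numbers $p_1,p_2\ge5$ with
$$p_1p_2\ge N+4\qquad\text{and}\qquad p_1+p_2+5\le T .$$
\begin{itemize}
\item If $N\le31$, then $\eps=-1$ and $T\ge17$. Take $(p_1,p_2)=(5,7)$.
\item If $32\le N\le41$, then $T\ge19$; for $\eps=+1$ this uses $N\ge36$. Take $(5,9)$.
\item If $N\ge42$, take $(2j+1,2j+3)$ for the least $j$ with $(2j+1)(2j+3)\ge N+4$.
Then $j\ge3$.
As $T\ge N/2+1$, it suffices that $N\ge8j+16$.
This is clear for $j=3$.
For $j\ge4$, minimality gives $N\ge4j^2-4\ge8j+16$.
\end{itemize}
Let $\T_0=\{0,\lfloor T/3\rfloor,\lfloor2T/3\rfloor\}$, and put the three successors of these tracks into $\T_1$.
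Condition (C3) holds because
$$T\le\tfrac{N+7}2\le\tfrac{3(N-2)}4\le3\lfloor\tfrac{N+1}4\rfloor .$$
Assign the other tracks arbitrarily.
Each gate switches only on its own tracks, so the states of the four gates can be prescribed independently. \qed
\end{proof}

\begin{example}
For $d=28$ and $\eps=-1$ we have $N=27$ and $T=17$.
One may take $\T_0=\{0,5,11\}$, $\T_1=\{1,2,6,12\}$ and $\T_2=\{3,4,7,8,9,10\}$.
The marked tracks are $13,14,15$ and the spare track is $16$.
\end{example}

\begin{theorem}\label{thm:pure}
For every $d\ge28$ there is a pure threshold sequence over $d$ letters, and the number of pure threshold words of length $n$ grows exponentially with $n$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:main} and Proposition~\ref{pro:exists} with $\eps=-1$.
The spare gate offers one free choice in each lap.
So $k$ laps give $2^k$ different factors of codes on the interval $[0,kNT)$.
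By Lemma~\ref{lem:decode}, each is determined by the decoded word on $[-N,kNT)$.
Hence there are at least $2^k$ pure words of length $kNT+N$.
Factors of pure words are pure, so their growth rate exists and is at least $2^{1/(NT)}$. \qed
\end{proof}

\begin{theorem}\label{thm:freq}
Let $d\ge35$.
A real number is the frequency of a letter in a threshold sequence over $d$ letters if and only if it belongs to $[\frac1{d+1},\frac1{d-1}]$.
Every such value is attained in a pure sequence, and both endpoints are attained by letters with a constant gap.
\end{theorem}
\begin{proof}
Necessity follows from Lemma~\ref{lem:gaps}.
For sufficiency use Theorem~\ref{thm:main} and Proposition~\ref{pro:exists} with both signs.
A letter in a fixed cell has the constant gap $N=d+\eps$, which gives the endpoints.

Let $a$ be one of the two letters shared by the spare gate and the spare track.
At each meeting we decide in which of these places $a$ spends the next lap.
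Given $\lambda\in[0,1]$, put it on the track in lap $j$ exactly when $\lfloor(j+1)\lambda\rfloor>\lfloor j\lambda\rfloor$.
Its frequency is then
$$\frac{(1-\lambda)T+\lambda M}{NT}=\frac1{d+\eps}\Bigl(1+\frac{\eps\lambda}T\Bigr).$$
This equals $\frac1{d+\eps}$ for $\lambda=0$ and $\frac1d$ for $\lambda=T/d\le1$.
So all values between these two are attained. \qed
\end{proof}

\begin{remark}
Our sequences have at least $\lfloor N/2\rfloor-6$ letters of constant gap $N$.
No threshold sequence has more than $\lfloor N/2\rfloor$ of them.
Indeed, two such letters in neighbouring cells would give a repetition with $\ell=2$ and $t=N$.
\end{remark}

\section{Balanced letters in threshold sequences}\label{sec:balanced}

In the rest of the paper $\eps=-1$ and $d$ is large.
As the numbers $p_j$ we take the consecutive primes $7,11,13,\dots$, stopping as soon as $Q\ge2N+4$.
By Chebyshev's estimate, $p_m=O(\log d)$.
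Hence there are $O(\log d)$ counters, and they use $O(\log^2d)$ tracks.

\begin{theorem}\label{thm:balanced}
For all large $d$ there is a pure threshold sequence over $d$ letters in which all but $O(\log^2d)$ letters are balanced.
\end{theorem}
\begin{proof}
Choose $W\in\{m+1,m+2\}$ of the same parity as $N$, and let $M=(N+W)/2$.
Then $\frac53\le N/M<2$.
Let $\cc^0$ be the sequence of period $N$ with the active positions
$$\alpha^0_n=\lfloor nN/M+\beta\rfloor .$$
It avoids $00$, $111$ and $11011$.
So it is a concatenation of blocks $01$ and $011$, and each $011$ is preceded by $01$.
Choose $\beta$ so that row $0$ begins with a block $01$ and $\alpha^0_0=1$.
A row has $W$ factors $01\,011$, and we declare $m+1$ of them to be gates.
Then $\cc^0$ is the code in which all states are $0$.

Let each $\T_j$, $j\ge1$, be a union of disjoint pairs of consecutive tracks.
The three pairs of $\T_1$ begin at $0$, $\lfloor T/3\rfloor$ and $\lfloor2T/3\rfloor$.
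By~\eqref{eq:meet}, a gate meets the tracks in cyclic order.
Let each counter pass to state $1$ on the first track of a pair and return to state $0$ on the second.
Give the clock four consecutive tracks.
The first three that it meets are marked, and on the fourth it takes the state $0$.
It switches on no other track.
All remaining tracks are permanent.
This code obeys a controller of type (b), so its decoding is pure by Theorem~\ref{thm:main}.

The active middle position of a gate in row $i$ lies on the track that the gate meets in row $i+1$.
If this track is permanent, the gate has state $0$ in both rows.
Hence $\alpha_n=\alpha_n^0$ whenever $n$ belongs to a permanent track.
The letter of a permanent track $\tau$ thus occurs exactly at the positions $\lfloor(\tau+jT)N/M+\beta\rfloor$, $j\in\Z$, and it is balanced.
The letters in the fixed cells are balanced too.
Only $p_1+\dots+p_m+5=O(\log^2d)$ letters remain. \qed
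\end{proof}

\section{Frequency vectors of threshold sequences}\label{sec:vectors}

By Lemma~\ref{lem:gaps}, the frequencies in a threshold sequence satisfy $|f_a-\frac1d|\le d^{-2}+O(d^{-3})$.
This condition is almost sufficient.

\begin{theorem}\label{thm:vectors}
There is a constant $C$ such that the following holds for all large $d$.
Let $(f_a)$ be a probability vector with $d$ entries such that
$$\Bigl|f_a-\frac1d\Bigr|\le\frac1{d^2}-\frac{C\log^2d}{d^3}\qquad\text{for every letter }a .$$
Then there is a pure threshold sequence in which each letter $a$ has frequency $f_a$.
\end{theorem}

Letters on tracks are rare, and letters in the other places are frequent.
We will move the letters between these roles.
This has to include the letters of the controller, so we use two controllers that take turns.

Take controllers $X_1$ and $X_2$ of type (a), with no common gates or tracks.
Each has the counters of Section~\ref{sec:balanced} and three permanent tracks.
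Their tracks are spread as in Proposition~\ref{pro:exists}, so that (C3) holds for both.
Each also has its own spare gate and spare track.

The gates of $X_r$ are consecutive blocks, and the two groups are separated on both sides by blocks $01$.
All other blocks are $01$, except for one $011$ if the parity of $N$ requires it.
Thus $W=O(\log d)$.
The \emph{places of $X_r$} are its gates, its tracks, the fixed cells of its gates and the fixed cell after its last gate.
Their number is $\kappa=O(\log^2d)$.

A controller \emph{runs} while its counters and its clock behave as in Definition~\ref{def:controller}.
It is \emph{stopped} while none of its gates switches.
At least one controller will run at all times, and $X_1$ runs alone on the negative positions.

Suppose that $X_r$ runs and the other controller is stopped.
We shift the origin so that rows begin with the gates of $X_r$; this affects neither the decoding nor the partition into tracks.
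We regard the rest of a row as a list of blocks $01$ and $011$, a stopped gate counting as two blocks.
The idle cells between consecutive blocks of this list, numbered in order, are called \emph{registers}.
The registers and the tracks not belonging to $X_r$ are exactly the places outside $X_r$.

Two neighbouring blocks of different lengths can be treated as a gate and switched once.
We call this a \emph{flip}.
It interchanges the two blocks.
By Lemma~\ref{lem:swap}, it also exchanges the letter of the register between them with the letter of a track.
We can choose this track by choosing the row, and we always choose it outside $X_r$.

An \emph{operation} is a flip, or the start or stop of a controller.
A \emph{schedule with spacing $L$} is a sequence of operations that follows the above rules, any two of them being more than $L$ positions apart.

\begin{lemma}\label{lem:rearrange}
For each $L$ there is $B=B(d,L)$ with the following property.
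Suppose that $X_1$ runs alone in the original layout.
Within $B$ positions, a schedule with spacing $L$ can return to this situation with any prescribed partition of the letters into sets $U$, $F$, $S$ of the appropriate sizes.
Here $U$ occupies the places of $X_1$, $F$ the registers, and $S$ the tracks outside $X_1$.
\end{lemma}
\begin{proof}
Let $X_r$ run alone.
Take a register $\rho$ and distinct tracks $\tau_0,\tau,\tau'$ outside $X_r$.
If the blocks on the two sides of $\rho$ have the same length, bring the nearest block of the other length next to $\rho$ by flips on $\tau_0$.
None of these flips involves $\rho$.
Now flip at $\rho$ on $\tau$, flip back on $\tau'$, and undo the preparatory flips in reverse order, again on $\tau_0$.
The list of blocks is restored, and the letters outside $X_r$ have undergone a $3$-cycle on the places $\rho,\tau,\tau'$.

These $3$-cycles generate the alternating group on the places outside $X_r$.
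Parity is no obstacle when only sets of letters are prescribed.
We may therefore proceed in three stages.
\begin{enumerate}
\item Move all letters of $U$ out of the places of $X_2$.
\item Start $X_2$, stop $X_1$, and move the letters of $U$ into the places of $X_1$.
\item Start $X_1$, stop $X_2$, and put $F$ and $S$ into their places.
\end{enumerate}
The number of operations is bounded in terms of $d$.
Each can be performed within a lap after the required delay. \qed
\end{proof}

Cut $\N$ into \emph{segments} of length $P=4NT$.
If $L>P$, some controller runs throughout any given segment; we choose $X_1$ when possible.
Its spare gate meets its spare track three consecutive times at distance at least $2N$ from the ends of the segment.
We attach a \emph{bit} to the segment.
For the bit $0$, the spare gate switches at the first and second of these meetings.
For the bit $1$, it switches at the second and third.

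Either way, two letters exchange their places for exactly one lap.
So the bit affects neither the code nor the decoded sequence outside its segment.
It does not affect the number of occurrences of any letter in the segment.

The proof of the next lemma follows Beck's use of the local lemma~\cite{Beck}.
We need the following form of it~\cite{AS}.
Consider finitely many events, each determined by a set of independent bits.
Suppose that numbers $w_A\in[0,1)$ satisfy $\Pr(A)\le w_A\prod(1-w_{A'})$, where the product is over the events $A'$ sharing a bit with $A$.
Then all the events can be avoided simultaneously.

\begin{lemma}\label{lem:bits}
There is $L=L(d)>P$ such that, for every schedule with spacing $L$, some choice of the bits makes $(v_x)_{x\in\N}$ a pure threshold sequence.
\end{lemma}
\begin{proof}
Since $N=d-1$, it suffices to exclude the repetitions $(x,t,\ell)$ with $x\ge0$ and $\ell=\max\{2,\lceil t/N\rceil\}$.
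Let $t_0\ge12NP$ be a constant depending only on $d$, to be chosen below, and put $L=10t_0$.

Suppose first that $t\le t_0$.
Both copies of the window, with a margin of several rows, lie in an interval of length $4t_0$.
This interval contains at most one operation, so some controller runs throughout it.
On this interval the code follows a single layout, in which the pair of blocks involved in a possible flip is a gate.
No gate outside the running controller switches on its tracks.
Hence the code on this interval extends to a code satisfying the hypotheses of Theorem~\ref{thm:main}.
Whether $v_y=v_{y'}$ for $y<y'$ depends only on the code in $[y-2,y'+2]$.
So the repetition does not occur, whatever the bits are.

For $t>t_0$, choose the bits independently and uniformly.
Let $A(x,t)$ be the event that $c_y=c_{y+t}$ for $x+N\le y<x+\ell$.
By Lemma~\ref{lem:decode}, the repetition implies this event.
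The interval $[x+t+N,x+t+\ell)$ contains at least $t/(NP)-3$ whole segments.
Each has a position at which the two values of its bit give different code symbols.
This position is compared with one in an earlier segment, because $t\ge P$.
Revealing the bits from left to right, we obtain
$$\Pr A(x,t)\le8\cdot2^{-t/(NP)} .$$

The event $A(x,t)$ depends on at most $6t$ bits.
For a given $t$, each bit is involved in at most $4t$ of these events.
Put $w_t=2^{-t/(2NP)}$, and choose $t_0$ so large that
$$1-\sum_{t>t_0}4t\,w_t\ \ge\ 2^{-1/(24NP)} .$$
The right-hand side of the condition in the local lemma is then at least $w_t\,2^{-t/(4NP)}=2^{-3t/(4NP)}$.
This is at least $8\cdot2^{-t/(NP)}$, as $t\ge12NP$.
So any finite set of the events can be avoided.
By compactness, all of them can. \qed
\end{proof}

It remains to steer the frequencies.
We use the approachability argument of Blackwell~\cite{Bla}.

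\begin{proof}[of Theorem~\ref{thm:vectors}]
Put $\eta=C\log^2d/d^3$.
While $X_1$ runs alone and no flips are made, the letters of $F$ and of $S$ have the respective frequencies
$$f^+=\frac1{d-1}\qquad\text{and}\qquad f^-=\frac M{NT}=\frac1{d+1}+\frac{2W}{(d^2-1)(d+1+W)} .$$
Fix $C$ so that $\eta\ge36\kappa/d^3$.
For large $d$ we then have $f^-+\eta/2\le f_a\le f^+-\eta/2$ for every $a$, and $\#S\ge d/3$.

Take $L$ from Lemma~\ref{lem:bits} and $B$ from Lemma~\ref{lem:rearrange}.
Cut $\N$ into \emph{epochs} of length $H$, a large multiple of $P$.
We build a schedule with all bits equal to $0$.
At the beginning of an epoch, let $D_a$ be the number of occurrences of $a$ so far, minus $f_a$ times the number of positions so far.
Then $\sum_aD_a=0$.
Let $F$ consist of the letters with the smallest $D_a$, let $S$ consist of those with the largest, and let $U$ be the rest.
Realise this partition by Lemma~\ref{lem:rearrange}, and make no further operations in the epoch.

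Let $D+R$ be the corresponding vector at the end of the epoch, so that $\sum_aR_a=0$.
Up to errors bounded in terms of $d$ alone, we have
$$R_a\ge H\eta/2\ \ (a\in F),\qquad R_a\le-H\eta/2\ \ (a\in S),\qquad|R_a|\le3H/d^2\ \ (a\in U).$$
The last bound follows from Lemma~\ref{lem:decode}.
Put
$$\mu=\min_{a\in U}D_a,\qquad\omega=\max_{a\in U}D_a-\mu,\qquad\Sigma=\sum_{a\in F\cup S}|D_a-\mu| .$$
The letters of $S$ give $\Sigma\ge d\omega/3$.
We also have $\Sigma\ge\max D_a-\min D_a\ge\|D\|/\sqrt d$, where $\|\cdot\|$ is the Euclidean norm.
Therefore
\begin{align*}
\langle D,R\rangle=\sum_a(D_a-\mu)R_a
&\le-\frac{H\eta}2\,\Sigma+\frac{3H\kappa\omega}{d^2}+O_d(\|D\|)\\
&\le-\frac{H\eta}4\,\Sigma+O_d(\|D\|)\ \le\ -\|D\|,
\end{align*}
provided $H$ is large enough in terms of $d$.

As $\|R\|\le2H$, we get $\|D+R\|^2\le\|D\|^2-2\|D\|+4H^2$.
So the norm decreases whenever it exceeds $2H^2$, and it stays bounded.
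Hence every letter $a$ has frequency $f_a$.
Finally, choose the bits by Lemma~\ref{lem:bits}.
This makes the sequence pure and does not change the number of occurrences of any letter in any segment. \qed
\end{proof}

\begin{remark}
Some error term is needed in Theorem~\ref{thm:vectors}.
For odd $d$, consider the probability vector with $\frac{d-1}2$ entries $\frac1{d-1}$ and $\frac{d+1}2$ entries $\frac1{d+1}$.
It satisfies the bounds given by Lemma~\ref{lem:gaps}.
In a threshold sequence with these frequencies, all gaps of each letter would be equal, apart from a set of density zero.
There would then be arbitrarily long factors of period $d^2-1$, which is impossible.
\end{remark}

\section{Remaining cases and open problems}

Table~\ref{tab:status} combines our theorems with the earlier results quoted in the introduction.

\begin{table}
\centering
\setlength{\tabcolsep}{5pt}
\renewcommand{\arraystretch}{1.3}
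\begin{tabular}{|l|l|l|l|}
\hline
Conjecture & Earlier work & This paper & Together\\
\hline
Frequencies $\frac1{d\pm1}$ & $9\le d\le38$ \cite{Rao} & $d\ge35$ & $d\ge9$\\
\hline
Pure sequences exist, and & odd $7\le d\le101$ \cite{TS} & $d\ge28$ & $d\ge11$\\
pure words grow exponentially & even $12\le d\le26$ \cite{Gru} & & \\
\hline
\end{tabular}
\vspace{0.3cm}
\caption{Alphabet sizes for the stronger versions of Dejean's conjecture.}
\label{tab:status}
\end{table}

A controller needs room, so our method does not reach the few smaller alphabets.
It also does not decide whether the whole interval in Theorem~\ref{thm:freq} is attained for $9\le d\le34$.

By~\cite{DOPS}, a threshold sequence over a large alphabet has at least one unbalanced letter.
By Theorem~\ref{thm:balanced}, $O(\log^2d)$ such letters are enough.
We do not know whether the least possible number is bounded.
The correct order of the error term in Theorem~\ref{thm:vectors} is also open.

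\begin{thebibliography}{99}

\bibitem{AS} Alon, N., Spencer, J.H.: The Probabilistic Method, 4th edn., Chapter 5. Wiley (2016)

\bibitem{BCR} Badkobeh, G., Crochemore, M., Rao, M.: Finite repetition threshold for large alphabets. RAIRO Theor. Inform. Appl. 48, 419--430 (2014)

\bibitem{BS} Baranwal, A.R., Shallit, J.: Critical exponent of infinite balanced words via the Pell number system. In: WORDS 2019, LNCS 11682, pp. 80--92 (2019)

\bibitem{Beck} Beck, J.: An application of Lov\'asz local lemma: there exists an infinite 01-sequence containing no near identical intervals. In: Finite and Infinite Sets, Colloq. Math. Soc. J\'anos Bolyai 37, pp. 103--107 (1984)

\bibitem{Bla} Blackwell, D.: An analog of the minimax theorem for vector payoffs. Pacific J. Math. 6, 1--8 (1956)

\bibitem{Car} Carpi, A.: On Dejean's conjecture over large alphabets. Theoret. Comput. Sci. 385, 137--151 (2007)

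\bibitem{CO} Chalopin, J., Ochem, P.: Dejean's conjecture and letter frequency. RAIRO Theor. Inform. Appl. 42, 477--480 (2008)

\bibitem{CMR} Currie, J.D., Mol, L., Rampersad, N.: The number of threshold words on $n$ letters grows exponentially for every $n\ge27$. J. Integer Seq. 23, Article 20.3.1 (2020)

\bibitem{CR} Currie, J.D., Rampersad, N.: A proof of Dejean's conjecture. Math. Comp. 80, 1063--1070 (2011)

\bibitem{Dej} Dejean, F.: Sur un th\'eor\`eme de Thue. J. Combin. Theory Ser. A 13, 90--99 (1972)

\bibitem{DDP} Dolce, F., Dvo\v r\'akov\'a, L., Pelantov\'a, E.: On balanced sequences and their critical exponent. arXiv:2108.07503 (2021)

\bibitem{DOPS} Dvo\v r\'akov\'a, L., Opo\v censk\'a, D., Pelantov\'a, E., Shur, A.M.: On minimal critical exponent of balanced sequences. arXiv:2112.02854 (2021)

\bibitem{Gru} Gruznov, M.: Pure threshold words and Ochem's exponential growth conjecture. arXiv:2612.29453 (2026)

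\bibitem{Hu} Hubert, P.: Suites \'equilibr\'ees. Theoret. Comput. Sci. 242, 91--108 (2000)

\bibitem{MO} Moulin Ollagnier, J.: Proof of Dejean's conjecture for alphabets with 5, 6, 7, 8, 9, 10 and 11 letters. Theoret. Comput. Sci. 95, 187--205 (1992)

\bibitem{Och} Ochem, P.: Letter frequency in infinite repetition-free words. Theoret. Comput. Sci. 380, 388--392 (2007)

\bibitem{Pan} Pansiot, J.-J.: A propos d'une conjecture de F. Dejean sur les r\'ep\'etitions dans les mots. Discrete Appl. Math. 7, 297--311 (1984)

\bibitem{RSV} Rampersad, N., Shallit, J., Vandomme, \'E.: Critical exponents of infinite balanced words. Theoret. Comput. Sci. 777, 454--463 (2019)

\bibitem{Rao} Rao, M.: Last cases of Dejean's conjecture. Theoret. Comput. Sci. 412, 3010--3018 (2011)

\bibitem{SG} Shur, A.M., Gorbunova, I.A.: On the growth rates of complexity of threshold languages. RAIRO Theor. Inform. Appl. 44, 175--192 (2010)

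\bibitem{TS} Tunev, I.N., Shur, A.M.: On two stronger versions of Dejean's conjecture. In: MFCS 2012, LNCS 7464, pp. 800--812 (2012)

\end{thebibliography}

\end{document}
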